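\documentclass[11pt]{article}

\usepackage{latexsym}
\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\dz}{\mathbb{Z}}
\newcommand{\dr}{\mathbb{R}}
\newcommand{\ord}{\mathop{\rm ord}\nolimits}
\newcommand{\res}{\mathop{\rm res}\nolimits}
\newcommand{\supp}{\mathop{\rm supp}\nolimits}
\newcommand{\ad}{\mathop{\rm ad}\nolimits}
\newcommand{\diag}{\mathop{\rm diag}\nolimits}
\newcommand{\Nu}{\mathcal{V}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}

\theoremstyle{definition}
\newtheorem{defin}{Definition}
\theoremstyle{plain}
\newtheorem{prop}{Proposition}
\newtheorem{theo}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corol}{Corollary}

\begin{document}

\centerline{\LARGE \bf KP systems in several variables:}
\medskip
\centerline{\LARGE \bf exact conditions of solvability}

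\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\centerline{\bf Abstract}

\begin{quote}
\small{Zheglov proved that certain subsystems $(KP)_\alpha$ of the two dimensional Parshin hierarchy are uniquely solvable in an extended ring of pseudo-differential operators, and asked when the solution lies in the usual ring. We prove the solvability theorem in every dimension and determine exactly the sets of times for which it holds. We show that the ring must be extended as soon as one flow has positive order in the last derivation. In dimension two we answer Zheglov's question for all linear functions $\alpha$ of integral slope: a non-trivial solution of the Sato-Wilson system lies in the usual ring if and only if a lattice spanned by monomials in the initial operators is stable under taking the differential part. For every non-integral slope this condition is sufficient, but not necessary.}
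\end{quote}

\section{Introduction}

The higher dimensional KP-hierarchy of A.N. Parshin \cite{Pa} is a system of equations for a tuple $N=(L_1,\ldots ,L_n)$ of commuting elements of the ring $E=A((\partial_1^{-1}))\ldots ((\partial_n^{-1}))$:
$$
\frac{\partial N}{\partial t_m}=[(N^m)_+,N],\qquad N^m=L_1^{m_1}\cdots L_n^{m_n}.
$$
Here $(\,.\,)_+$ keeps the non-negative powers of $\partial_n$. For $n=1$ this is the classical hierarchy. Its Cauchy problem was solved by M. Mulase \cite{Mu}, also for non-commutative coefficients, by means of a generalized Birkhoff decomposition.

For $n>1$ a new difficulty appears. Each Taylor coefficient of a formal solution belongs to $E$, but the orders of these coefficients in $\partial_1,\ldots ,\partial_{n-1}$ may be unbounded. Then the formal solution is not a pseudo-differential operator with time-dependent coefficients. A.B. Zheglov \cite{Zh} studied this for $n=2$. He showed that the full hierarchy has only trivial solutions of the required kind, and passed to the subsystems $(KP)_\alpha$ with the times $t_{ij}$, $j\ge 0$, $i\le \alpha (j)$, where $\alpha (0)\le 0$. His main theorem (\cite{Zh}, theorem 4) says that the corresponding Sato-Wilson systems are uniquely solvable in a group $\widehat{\Nu}_R$ of {\it extended} operators, whose order in $\partial_1$ can be infinite. In section 5 of \cite{Zh} he asked when a solution is non-trivial and belongs to the group $\Nu_R$ of {\it usual} operators. He left the question open and gave a sufficient condition for $\alpha (j)=cj$, $c\le 0$.

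The later work has gone in other directions. The geometry behind these systems was developed by Kurke, Osipov and Zheglov \cite{KOZ}. The Schur-Sato theory in any dimension, with a new proof of Mulase's decomposition, is given in \cite{Zh2}. Smooth dependence on the initial data for operators in one derivation was established by Magnot and Reyes \cite{MR}. A grassmannian approach to hierarchies in several variables had been proposed earlier in \cite{Pl}. As far as we know, the theorem of \cite{Zh} has remained the strongest result on the Cauchy problem in these rings, and the question has remained open.

We prove two theorems. The first one (theorem \ref{solv}) holds for every $n\ge 2$ and every associative algebra $A$. Let $T$ be any set of indices $m$, and order $\dz^n$ lexicographically, starting from the last coordinate. The systems with the times $t_m$, $m\in T$, are uniquely solvable in the extended ring for all initial data {\it if and only if} no slice $T\cap \{m_n=j\}$ contains an infinite increasing sequence and all elements of the slice $j=0$ are at most $(1,0,\ldots ,0)$. For $n=2$ the exact range is thus $\alpha (0)\le 1$. The extended ring can be replaced by the usual one only if $T$ lies in the slice $j=0$.

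So for every system $(KP)_\alpha$ the answer to Zheglov's question depends on the initial data. The second and harder theorem (theorem \ref{crit}) gives this answer for $\alpha (j)=cj$ with any $c\in \dz$, over any commutative domain $A$. For a non-trivial initial pair $(L_0,M_0)$ the solution lies in $\Nu_R$ {\it if and only if} the space of series
$$
\sum_{i\le cj}a_{ij}L_0^iM_0^j,\qquad a_{ij}\in A,
$$
is stable under $X\mapsto X_+$. For example, let $c=0$, the case that contains the classical hierarchy, and let $(M_0)_+=\partial_2$. Then the condition says that no positive power of $\partial_1$ occurs in $L_0^{-1}$ or in $M_0$.

One might expect the same criterion for all real $c$. We show that it is always sufficient, and that its necessity fails for {\it every} $c\notin \dz$. For such slopes, and for general non-linear $\alpha$, we obtain only one-sided conditions.

The first theorem is proved by the factorization method of \cite{Mu} and \cite{Zh}. We integrate the flows with $m_n=0$ in closed form, after which no delicate convergence argument is needed. In the second theorem the main point is necessity. We use the classical fact that a Miwa shift of the times acts as a Darboux transformation (see \cite{Mi}, \cite{AvM}). If this transformation has a coefficient of positive order in $\partial_1$, we apply Weierstrass division to it. This gives two differential operators of infinite order that commute with the solution, and their existence forces the solution to be trivial. The stability condition is analogous to the integrality of points of the Sato grassmannian in $p$-adic soliton theory \cite{An}.

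\smallskip

The paper is arranged as follows.

In section 2 we define the rings and the systems and recall the formal solution.

In section 3 we prove the solvability theorem and its converse.

In section 4.1 we state the criterion and prove its sufficiency. Sections 4.2 and 4.3 contain the proof of necessity, and section 4.4 the counterexamples for non-integral slopes.

In section 5 we derive conditions on the orders of the coefficients of $L_0,M_0$. They include an extension of theorem 5 of \cite{Zh} and an exact criterion for the times $t_{ij}$ with $i+j\le 1$.

\section{Generalized KP-hierarchy in $n$ variables}

\subsection{General setting}

Let $k$ be a field of characteristic zero and let $A$ be an associative $k$-algebra with unity and with commuting $k$-derivations $\partial_1,\ldots ,\partial_n$, $n\ge 2$. We put
$$
E=A((\partial_1^{-1}))\ldots ((\partial_n^{-1}))=E_+\oplus E_-,
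$$
where the operators from $E_+$ contain only non-negative, and those from $E_-$ only negative powers of $\partial_n$.

A non-zero vector of $\dz^n$ is called positive if its last non-zero coordinate is positive. Let $e_1,\ldots ,e_n$ be the standard basis; $e_1$ is the least positive vector. A subset of $\dz^n$ is {\it noetherian} if it contains no infinite strictly increasing sequence. The elements of $E$ are exactly the series $X=\sum a_m\partial^m$, $\partial^m=\partial_1^{m_1}\cdots \partial_n^{m_n}$, whose support $\supp X=\{m\mid a_m\ne 0\}$ is noetherian. The greatest element of the support is the {\it leading exponent}, and $X$ is {\it monic} if the corresponding coefficient is $1$.

We use Neumann's lemma \cite{Ne}: the sum of two noetherian sets is noetherian, and each of its elements has finitely many representations as a sum; the monoid generated by a noetherian set of non-positive vectors is noetherian.

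\begin{defin}
A family of elements of $E$ is {\it bounded} if the union of their supports is noetherian.
\end{defin}

By the Leibniz rule $\supp XY\subset \supp X+\supp Y-\dz_+^n$. So the product of two bounded families is bounded. Linear combinations and the projections $(\,.\,)_\pm$ also preserve boundedness.

An {\it initial condition} is a tuple $N_0=(L_1,\ldots ,L_n)$ of commuting monic elements of $E$ with leading exponents $e_1,\ldots ,e_n$. Let $\Sigma_0$ be the monoid generated by the vectors $-e_r$ and the supports of the operators $L_r\partial_r^{-1}$. It is noetherian. Inverting $L_r$ by a geometric series, we get
\begin{equation}
\label{support}
\supp N_0^m\subset m+\Sigma_0\qquad \mbox{for all } m\in \dz^n.
\end{equation}

Fix a set $T\subset \dz^{n-1}\times \dz_+$ and put $T_j=\{m\in T\mid m_n=j\}$. Let $R=A[[t]]$ and $E[[t]]$ be the rings of all formal series in the central variables $t_m$, $m\in T$. We define $v$ on monomials by $v(t_m)=m_n$ and additivity.

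\begin{defin}
The {\it usual ring} $E_R=R((\partial_1^{-1}))\ldots ((\partial_n^{-1}))$ consists of the series from $E[[t]]$ whose coefficients form a bounded family. The {\it extended ring} $\widehat{E}_R$ consists of the series such that, for each $d$, the coefficients of the monomials with $v\le d$ form a bounded family. The groups $\Nu_R$ and $\widehat{\Nu}_R$ are the intersections of these rings with $1+E_-[[t]]$.
\end{defin}

We study the Cauchy problems
$$
\frac{\partial N}{\partial t_m}=[(N^m)_+,N]\quad (m\in T),\qquad N|_{t=0}=N_0, \eqno{(KP)_T}
$$
$$
\frac{\partial Z}{\partial t_m}=-(ZN_0^mZ^{-1})_-Z\quad (m\in T),\qquad Z|_{t=0}=1. \eqno{(SW)_T}
$$

{\bf Remark.} Let $n=2$ and $T=\{(i,j)\mid i\le \alpha (j)\}$ with $\alpha (0)\le 0$. In \cite{Zh} the initial condition is written as $N_0=S(0)N_{00}S(0)^{-1}$ with $S(0)\in 1+E_-$, and the unknown of the Sato-Wilson system is $S=ZS(0)$. So $S$ and $Z$ belong to the same groups. The solutions do not depend on $t_{00}$, and every formal series in the other times from $T$ converges in the topology of \cite{Zh}. On such series our groups $\Nu_R$, $\widehat{\Nu}_R$ agree with those of \cite{Zh} (the condition defining extended operators is taken in the form used in the proof of lemma 2 there). The additional growth condition of \cite{Zh} concerns high powers of $\partial_2$, which do not occur in $Z$ or $N$.

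\subsection{Formal solutions}

The next lemma is the standard formal part of the factorization method.

\begin{lemma}
\label{formal}
For every $T$ the systems $(SW)_T$ and $(KP)_T$ have unique solutions in $E[[t]]$. Namely, let $U=\exp (\sum_{m\in T}t_mN_0^m)$. Then $Z$ is the only element of $1+E_-[[t]]$ with $ZU\in E_+[[t]]$, and $N=ZN_0Z^{-1}$. Moreover,
\begin{equation}
\label{series}
Z=\sum_{\nu \ge 0}(-\Phi )^\nu (1),\qquad \Phi (X)=(X(U-1))_-.
\end{equation}
\end{lemma}

{\bf Proof.} In each system the terms of degree at most $d$ in $t$ determine the terms of degree $d+1$. This gives uniqueness. For $Z\in 1+E_-[[t]]$ the condition $(ZU)_-=0$ reads $Z=1-\Phi (Z)$. Since $\Phi$ raises the degree in $t$, its only solution is (\ref{series}). The element $Y=ZU$ is invertible in $E_+[[t]]$, and
$$
\frac{\partial Y}{\partial t_m}Y^{-1}=\frac{\partial Z}{\partial t_m}Z^{-1}+ZN_0^mZ^{-1}.
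$$
The minus part of this identity is $(SW)_T$. Then $N=ZN_0Z^{-1}$ satisfies $\partial N/\partial t_m=-[(N^m)_-,N]=[(N^m)_+,N]$.\\
$\Box$

From now on $Z$ and $N$ denote these solutions. To pass to a subset of $T$ one sets the other times equal to zero.

\section{Solvability of the modified systems}

\begin{theo}
\label{solv}
Consider the following conditions on $T$:

(a) every set $T_j$ is noetherian;

(b) $m\le e_1$ for all $m\in T_0$.

(i) If (a) and (b) hold, then for every algebra $A$ and every initial condition the systems $(SW)_T$, $(KP)_T$ have unique solutions $Z\in \widehat{\Nu}_R$, $N\in (\widehat{E}_R)^n$. If also $T=T_0$, then $Z\in \Nu_R$, $N\in (E_R)^n$.

(ii) Let $A=k[[x_1,\ldots ,x_n]]$. If (a) or (b) fails, then for some initial condition $Z\notin \widehat{\Nu}_R$ and $N\notin (\widehat{E}_R)^n$.

(iii) Let $A=k[[x_1,\ldots ,x_n]]$. If $T\ne T_0$, then for some initial condition $Z\notin \Nu_R$ and $N\notin (E_R)^n$.
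\end{theo}

{\bf Proof.} On operators of non-positive order in $\partial_n$ the map $X\mapsto X_+$ is a ring homomorphism. So the operators $Q_m=(N_0^m)_+$, $m\in T_0$, commute, and by lemma \ref{formal} the solution of $(SW)_{T_0}$ is
\begin{equation}
\label{zero}
Z'=\exp \Big(\sum_{m\in T_0}t_mQ_m\Big)\exp \Big(-\sum_{m\in T_0}t_mN_0^m\Big).
\end{equation}

(i) Let $\Sigma$ be the monoid generated by $\Sigma_0$, $T_0\setminus \{e_1\}$ and $\supp (L_1-\partial_1)$. All these vectors are non-positive, because $e_1$ is the least positive vector. By (a), $\Sigma$ is noetherian. The operators supported in $\Sigma$ form a subring $E_\Sigma$, which is stable under $(\,.\,)_+$ and $\ad \partial_1$.

Up to rational factors, the Taylor coefficients of $Z'$ are obtained from $1$ by iterating the maps $X\mapsto Q_mX-XN_0^m$. For $m\ne e_1$ such a map preserves $E_\Sigma$ by (\ref{support}). For $m=e_1$ it is
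$$
X\mapsto [\partial_1,X]+(L_1-\partial_1)_+X-X(L_1-\partial_1),
$$
and again preserves $E_\Sigma$. Hence $Z'\in \Nu_R$. This settles the case $T=T_0$.

In general put $U''=\exp (\sum_{m\notin T_0}t_mZ'N_0^mZ'^{-1})$, and define $Z''$ by (\ref{series}) with $U''$ in place of $U$. Then
$$
Z''Z'U=(Z''U'')\exp \Big(\sum_{m\in T_0}t_mQ_m\Big)\in E_+[[t]],
$$
so $Z=Z''Z'$. Fix $d$. By (a) and (\ref{support}), the coefficients of all the series $Z'N_0^mZ'^{-1}$ with $m\in T_1\cup \ldots \cup T_d$ form one bounded family. The terms of $Z''$ with $v\le d$ are linear combinations of expressions built from at most $d$ members of this family by multiplications and projections, and there are finitely many patterns of such expressions. Hence $Z''\in \widehat{\Nu}_R$, which proves (i).

\smallskip

In (ii) and (iii) it suffices to treat $N$, since $N=ZN_0Z^{-1}$. In the examples we put $L_r=\partial_r$ whenever $L_r$ is not specified.

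(ii) Let $T_j$ be non-noetherian. Then for some $r$ the set $\{m\in T_j\mid m_r\ne 0\}$ is non-noetherian. Take $L_r=\partial_r+x_r\partial_n^{-j-1}$. For $m\in T_j$ we have $(N_0^m)_+=\partial^m$, so the coefficient of $t_m$ in $L_r(t)$ is $m_r\partial^{m-e_r}\partial_n^{-j-1}$. These coefficients form an unbounded family, while $v(t_m)=j$.

Now let $m\in T_0$, $m>e_1$, and keep only the time $t_m$. By (\ref{zero}), $N=\exp (t_m\ad Q_m)N_0$. If $m$ is not a basis vector, let $r$ be the least index with $m_r\ne 0$; then $m-e_r>0$. Take $L_r=\partial_r+\exp (x_r)\partial_n^{-1}$. The coefficient of $t_m^\nu$ in $L_r(t)$, $\nu \ge 1$, has leading exponent $\nu (m-e_r)-e_n$. If $m=e_r$ with $1<r<n$, take
$$
L_1=\partial_1+\exp (x_1)\partial_n^{-1},\qquad L_r=\partial_r+L_1^2.
$$
Then $Q_m=\partial_r+\partial_1^2$, and the coefficient of $t_m^\nu$ in $L_1(t)$ has leading exponent $\nu e_1-e_n$. In both cases the exponents strictly increase, while $v(t_m^\nu )=0$.

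(iii) Let $m\in T_j$, $j\ge 1$, and keep only the time $t_m$. We work with operators whose coefficients depend only on $x_1$, so that $\partial_2,\ldots ,\partial_n$ are central. Take
$$
L_1=\partial_1+\sum_{q\ge 1}u_q\partial_n^{-q},\qquad L_n=\partial_n(1+L_1^{-1}),
$$
where the $u_q$ do not contain $\partial_n$. Conjugation by $Z$ preserves this form of the tuple. We have $N^m=\sum_{l\ge 0}g_l\partial_n^{j-l}$, where $g_0=\partial^{m-je_n}(1+\partial_1^{-1})$ and $g_l$ depends only on $u_1,\ldots ,u_l$. The equation for $L_1$ is $\partial u_q/\partial t_m=\sum_{l=0}^j[g_l,u_{q+j-l}]$. By induction,
$$
\frac{\partial^\nu u_1}{\partial t_m^\nu}=(\ad g_0)^\nu u_{1+\nu j}+(\mbox{an expression in } u_1,\ldots ,u_{\nu j}).
$$
At $t=0$ put $u_{1+\nu j}=x_1^\nu \partial_{n-1}^{b_\nu}$, and let the other $u_q$ vanish. The first summand becomes $\nu !\,[g_0,x_1]^\nu \partial_{n-1}^{b_\nu}$, and $[g_0,x_1]\ne 0$. Choosing the integers $b_\nu$ one after another, we can make the order of the whole sum in $\partial_{n-1}$ greater than $\nu$. Then $L_1(t)\notin E_R$.\\
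$\Box$

\section{Solutions in the usual ring}

\subsection{The criterion}

{\it In the rest of the paper $n=2$ and $A$ is a commutative domain.} We write $N_0=(L_0,M_0)$, $N=(L,M)$ and $\ell =(L_0)_+$; note that also $L_+=\ell$. Put
$$
B=A((\partial_1^{-1})),\qquad \cB =R((\partial_1^{-1})).
$$
The symbol $\ord$ means the order in $\partial_1$, and $B^0$, $\cB^0$ are the subrings of elements with $\ord \le 0$.

The centralizer of $\ell$ in $B$, or in $\cB$, consists of the series in $\ell$ with coefficients in $\ker \partial_1$. Indeed, if $a_i$ is the highest coefficient of $\sum a_i\ell^i$ with $\partial_1(a_i)\ne 0$, then the commutator of $\ell$ with this series has order exactly $i$. In particular, this centralizer is commutative.

As in \cite{Zh}, section 2.2, we call $N_0$ {\it trivial} if $\ell$ and $(M_0)_+$ commute and $L_0,M_0$ are series in them with constant coefficients. In this case all the operators $(N_0^m)_\pm$ commute, $N=N_0$ and $Z=\exp (-\sum t_m(N_0^m)_-)$. So for trivial $N_0$ we have $Z\in \Nu_R$ if and only if the family $\{(N_0^m)_-\}_{m\in T}$ is bounded.

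For $c\in \dr$ put $T(c)=\{(i,j)\mid j\ge 0,\ i\le cj\}$. By (\ref{support}) and successive subtraction of leading terms, every element of $E$ has a unique expansion $\sum a_{ij}L_0^iM_0^j$ over a noetherian subset of $\dz^2$, with $a_{ij}\in A$.

\begin{defin}
The lattice $\cL_c$ is the set of elements of $E$ for which $a_{ij}=0$ whenever $i>cj$. It is {\it stable} if $X_+\in \cL_c$ for all $X\in \cL_c$.
\end{defin}

\begin{theo}
\label{crit}
Let $Z$ be the solution of $(SW)_{T(c)}$.

(i) For every $c\in \dr$, if $\cL_c$ is stable, then $Z\in \Nu_R$.

(ii) Let $c\in \dz$, let $N_0$ be non-trivial, and put $P_0=L_0^cM_0$. The following conditions are equivalent:

\quad 1) $Z\in \Nu_R$;

\quad 2) $\cL_c$ is stable;

\quad 3) $L_0^{-1}$ and all $(P_0^j)_+$, $j\ge 1$, have the form $\sum_qb_qP_0^q$ with $b_q\in B^0$.

(iii) For every $c\notin \dz$ there is a non-trivial initial condition over $k[[x_1,x_2]]$ such that $Z\in \Nu_R$, but $\cL_c$ is not stable.
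\end{theo}

{\bf Proof of (i).} The set $T(c)$ is closed under addition. So each coefficient of $U-1$ is a rational multiple of some $N_0^m$, $m\in T(c)$, and right multiplication by it preserves $\cL_c$. By (\ref{series}) all coefficients of $Z-1$ lie in $\cL_c\cap E_-$. By (\ref{support}) they are supported in $\{(i,j)\mid j<0,\ i\le cj\}+\Sigma_0$, which is a noetherian set.\\
$\Box$

{\bf Proof of 3) $\Rightarrow$ 2).} Let $\cL'$ be the set of all series $\sum_{q\le q_0}b_qP_0^q$ with $b_q\in B^0$. By 3) it is stable under $(\,.\,)_+$. We show that $\cL'=\cL_c$. The lattice $\cL_c$ consists of the series in the monomials $L_0^{-i}P_0^q$ with $i\ge 0$. Since $L_0^{-1}\in \cL'$ commutes with $P_0$, we have $\cL'L_0^{-1}\subset \cL'$, so these monomials lie in $\cL'$. Their infinite sums lie in $\cL'$ too, since each coefficient of an operator in powers of $P_0$ is a finite linear expression in its coefficients in powers of $\partial_2$. Conversely, let $bP_0^q$ be the highest term of an element of $\cL'$. Write $b=\sum_{i\ge 0}a_i\ell^{-i}$, subtract $\sum a_iL_0^{-i}P_0^q$, and repeat.\\
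$\Box$

It remains to prove 1) $\Rightarrow$ 3) and (iii).

\subsection{Technical tools}

For real $s\ge 0$ define the {\it weight} $\|X\|_s$ of an operator as the supremum of $i+sj$ over $(i,j)\in \supp X$. Then $\|XY\|_s\le \|X\|_s+\|Y\|_s$. We call $X$ {\it $s$-regular} if it is monic and this supremum is attained at its leading exponent. Products of $s$-regular operators are $s$-regular, and so are inverses, by the geometric series. These notions and the next lemma apply to any coefficient ring with two commuting derivations.

\begin{lemma}
\label{inv}
Let $P$ be a monic operator of first order in the last derivation, and let $D=P+\sum_{q\ge 1}h_qP^{-q}$, where the $h_q$ do not contain this derivation. If $D$ is $s$-regular and $\ord h_q\le (q+1)\|D\|_s$ for all $q$, then $P$ is $s$-regular.
\end{lemma}

{\bf Proof.} Put $P_{(0)}=D$ and $P_{(\nu +1)}=D-\sum h_qP_{(\nu )}^{-q}$. By induction all $P_{(\nu )}$ are $s$-regular. The order of $P_{(\nu )}-P$ in the last derivation decreases at each step.\\
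$\Box$

{\it Until the end of section 4.3 we assume that $c\in \dz$, $T=T(c)$ and $Z\in \Nu_R$.} Put $\Lambda =L^{-1}$, $\Lambda_0=L_0^{-1}$ and $P=L^cM$. The operators $N^m$, $m\in T$, are the monomials $\Lambda^iP^j$ with $i,j\ge 0$. We denote the corresponding times by $\tau_{ij}$.

Our first step is to use the time $\tau =\tau_{01}$ as the second space variable. Put
$$
\partial =\partial /\partial \tau ,\qquad \cF =\cB ((\partial^{-1}))=\cF_+\oplus \cF_- ,
$$
and let $\res$ denote the coefficient of $\partial^{-1}$. A subscript $\tau$ means differentiation of the coefficients.

\begin{lemma}
\label{reduce}
There are $\tilde{Z}=1+\phi \partial^{-1}+\ldots \in \cF$ and $\tilde{\Lambda}_0\in \ell^{-1}+B[[\partial^{-1}]]\partial^{-1}$ such that, with $\tilde{\Lambda}=\tilde{Z}\tilde{\Lambda}_0\tilde{Z}^{-1}$ and $\tilde{P}=\tilde{Z}\partial \tilde{Z}^{-1}$,
\begin{equation}
\label{tildeSW}
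\frac{\partial \tilde{Z}}{\partial \tau_{ij}}=-(\tilde{\Lambda}^i\tilde{P}^j)_-\tilde{Z}\qquad (i,j\ge 0).
\end{equation}
The bijection $\kappa :\cF \rightarrow E_R$, $\sum b_q\tilde{P}^q\mapsto \sum b_qP^q$ ($b_q\in \cB$), commutes with $(\,.\,)_\pm$ and sends $\tilde{\Lambda}$ to $\Lambda$.
\end{lemma}

{\bf Proof.} Consider the bijection $\iota :\cF \rightarrow E_R$, $\sum b_q\partial^q\mapsto \sum b_qP_0^q$. It commutes with differentiation of the coefficients in the times. Put $\tilde{Z}=\iota^{-1}(Z)$ and $\tilde{\Lambda}_0=\iota^{-1}(\Lambda_0)$. Since $\tilde{\Lambda}_0$ commutes with $\partial$ and $\Lambda_0$ with $P_0$, we have
$$
\iota (F\partial )=\iota (F)P_0,\qquad \iota (F\tilde{\Lambda}_0)=\iota (F)\Lambda_0,\qquad \iota (\partial F)=\iota (F)_\tau +\iota (F)P_0.
$$
Define $\kappa (F)=\iota (F\tilde{Z})Z^{-1}$. This map is left $\cB$-linear, preserves the order in the last derivation, and sends $\tilde{\Lambda}^i\tilde{P}^j$ to $\Lambda^iP^j$. So it is the map of the statement, and it sends $\cF_-$ onto $(E_R)_-$. The third identity and the equation $Z_\tau =-P_-Z$ give
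$$
\kappa (\partial F)=\kappa (F)_\tau +\kappa (F)P_+.
$$
By induction $\kappa (\partial^j)\in (E_R)_+$ for $j\ge 0$. Hence $\kappa$ commutes with $(\,.\,)_\pm$. Finally,
$$
\kappa \Big(\frac{\partial \tilde{Z}}{\partial \tau_{ij}}\tilde{Z}^{-1}\Big)=\frac{\partial Z}{\partial \tau_{ij}}Z^{-1}=-(\Lambda^iP^j)_-=-\kappa \big((\tilde{\Lambda}^i\tilde{P}^j)_-\big).
$$
$\Box$

Since $\tilde{P}_+=\partial$, there are $h_q,l_q\in \cB$ such that
\begin{equation}
\label{exp1}
\partial =\tilde{P}+\sum_{q\ge 1}h_q\tilde{P}^{-q},\qquad \tilde{\Lambda}=\ell^{-1}+\sum_{q\ge 1}l_q\tilde{P}^{-q},
\end{equation}
\begin{equation}
\label{exp2}
P_+=P+\sum_{q\ge 1}h_qP^{-q},\qquad \Lambda =\ell^{-1}+\sum_{q\ge 1}l_qP^{-q}.
\end{equation}

Let $w$ be a new central variable. The Miwa shift $\tau_{0j}\mapsto \tau_{0j}-w^j/j$, $j\ge 1$, defines a ring homomorphism $\cF \rightarrow \cF [[w]]$, which we write as $F\mapsto F^w$. It commutes with $(\,.\,)_\pm$ and does not enlarge supports.

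\begin{lemma}
\label{darboux}
We have $\ord h_q\le \ord \phi$ for all $q$. The operator
$$
Y=1-w\partial +\sum_{q\ge 1}h_qw^{q+1}
$$
satisfies $Q^wY=YQ$ for $Q=\tilde{\Lambda},\tilde{P}$.
\end{lemma}

{\bf Proof.} Define $Y=\tilde{Z}^w(1-w\partial )\tilde{Z}^{-1}$. The relations $Q^wY=YQ$ are then clear, and we have to compute $Y$. By (\ref{tildeSW}),
$$
\frac{\partial Y}{\partial w}=\sum_{j\ge 1}w^{j-1}((\tilde{P}^j)_-)^wY-\tilde{P}^w(1-w\tilde{P}^w)^{-1}Y=-\sum_{j\ge 1}w^{j-1}((\tilde{P}^j)_+)^wY.
$$
As $Y|_{w=0}=1$, we get $Y\in \cF_+[[w]]$. Write $\tilde{Z}^w\tilde{Z}^{-1}=1+\sum_{q\ge 1}z_q\tilde{P}^{-q}$, where $z_q\in \cB [[w]]$ and $z_1=\phi^w-\phi$. Then
$$
\Big(1+\sum_{q\ge 1}z_q\tilde{P}^{-q}\Big)(1-w\tilde{P})=Y=Y_+=1-wz_1-w\partial .
$$
Substitute (\ref{exp1}) and compare the coefficients of $\tilde{P}^{-q}$. We obtain $z_q=wz_{q+1}-wh_q$ for $q\ge 1$. Hence $\phi -\phi^w=-z_1=\sum h_qw^q$, and both assertions follow.\\
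$\Box$

So the following integer is well defined:
$$
e=\max \{0,\ \ord h_1,\ \ord h_2,\ \ldots \}.
$$

\begin{lemma}
\label{estim}
For every rational $r>0$ with $r\ge e/2$ we have $\|\tilde{P}\|_r=r$ and $\|\tilde{\Lambda}\|_r<0$.
\end{lemma}

{\bf Proof.} The first assertion follows from (\ref{exp1}) and lemma \ref{inv}, since $\ord h_q\le e\le (q+1)r$. Put $C=\max \{0,\ord \phi \}$. By (\ref{tildeSW}), $\res (\tilde{\Lambda}^i\tilde{P}^j)=-\partial \phi /\partial \tau_{ij}$, so
\begin{equation}
\label{resbound}
\ord \res (\tilde{\Lambda}^i\tilde{P}^j)\le C\qquad \mbox{for all } i,j\ge 0.
\end{equation}
Write $\tilde{\Lambda}=\sum_{q\ge 0}\lambda_q\partial^{-q}$, $\lambda_0=\ell^{-1}$. For $q\ge 1$,
$$
\res (\tilde{\Lambda}\tilde{P}^{q-1})=\lambda_q+\sum_{p<q}\lambda_p\res (\partial^{-p}\tilde{P}^{q-1}),\qquad \ord \res (\partial^{-p}\tilde{P}^{q-1})\le (q-p)r.
$$
By induction $\ord \lambda_q\le C+qr$. So $b=\|\tilde{\Lambda}\|_r$ is finite, and it is attained because $r$ is rational.

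Suppose $b\ge 0$. Call the sum of the terms of greatest weight the principal part. In the Leibniz rule every differentiation of a coefficient lowers the weight, since $r>0$. So principal parts multiply as commutative series over the domain $R$. The principal part of $\tilde{P}$ begins with $\partial$. That of $\tilde{\Lambda}$ begins with some $a\partial_1^{b+qr}\partial^{-q}$, $a\ne 0$, and $q\ge 1$ because $\ord \lambda_0=-1$. Therefore $\res (\tilde{\Lambda}^i\tilde{P}^{iq-1})$ has order $i(b+qr)$. For large $i$ this contradicts (\ref{resbound}).\\
$\Box$

\subsection{Rigidity}

\begin{prop}
\label{rigid}
If $e>0$, then $\tilde{\Lambda}$ and $\tilde{P}$ commute with $\ell$ and with $\partial$.
\end{prop}

{\bf Proof.} {\bf a)} We first reduce to the case $\ell =\partial_1$. The equation $\ell G=G\partial_1$ for $G=g_0+g_1\partial_1^{-1}+\ldots$ expresses each $\partial_1(g_i)$ through $g_0,\ldots ,g_i$. So it has a solution with $g_0\ne 0$ over a $\partial_1$-differential field $A'\supset A$, obtained by adjoining the $g_i$ as independent variables. Conjugation by $G$ preserves $\ord$ and commutes with $\partial$ and with the Miwa shift. We conjugate $\tilde{\Lambda},\tilde{P},Y$ by $G$ and keep the notation. Now
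$$
\tilde{\Lambda}_+=\partial_1^{-1},\qquad \tilde{P}_+=\partial ,
$$
and all scalar coefficients lie in the field of fractions $K$ of $A'[[t]]$.

Put $s=3e/4$, and write $\|.\|$ for $\|.\|_s$. Let $\cG$ be the set of series $\sum a_{ij}\xi^i\eta^j$, $(i,j)\in \dz^2$, $a_{ij}\in K$, which have finitely many terms with $i+sj\ge b$ for each $b$. It is complete with respect to the weight. Besides the commutative product it has the composition
\begin{equation}
\label{comp}
F_1\circ F_2=\sum_{p,q\ge 0}\frac{1}{p!\,q!}(\partial_\xi^p\partial_\eta^qF_1)(\partial_x^p\partial_\tau^qF_2),
\end{equation}
where $\partial_x,\partial_\tau$ denote the action of $\partial_1,\partial$ on the coefficients. With $\xi =\partial_1$, $\eta =\partial$ this is the Leibniz rule. So it is associative on the dense subring $\cG \cap K((\partial_1^{-1}))((\partial^{-1}))$, and hence on $\cG$. Let $\cG_+$ be the closed subring of series without negative powers of $\eta$. Since $s>e/2$, lemma \ref{estim} shows that $\tilde{\Lambda},\tilde{P}\in \cG$.

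\smallskip

{\bf b)} In this step all products are compositions. We construct $X_1,X_2\in \cG_+$ that commute with $\tilde{\Lambda}$ and $\tilde{P}$ and have the form
\begin{equation}
\label{X}
X_1=a\xi^{-e}+(\mbox{lower weight}),\qquad X_2=\eta +(\mbox{lower weight}),\qquad 0\ne a\in K.
\end{equation}

Let $\cH$ be the ring of power series in $w$ with coefficients in $\cG$ of bounded weight. It is complete with respect to the supremum of these weights. Let $\cH_+$ be its subring of series with coefficients in $\cG_+$. We have $Y\in \cH_+$ and $\tilde{\Lambda}^w,\tilde{P}^w\in \cH$. Let $d\ge 2$ be the least number with $\ord h_{d-1}=e$. Write
$$
Y=Y'+w^dY'',\qquad \deg_wY'<d.
$$
Then $\|Y'\|<e$, because $s<e$. The series $Y''=h_{d-1}+h_dw+\ldots$ is invertible in $\cH_+$, and $\|Y''^{-1}\|=-e$. Let $\rho (V)$ denote the quotient of $V\in \cH$ by $w^d$, with the remainder discarded. Then
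$$
\rho (VY)=(V+\Psi (V))Y'',\qquad \Psi (V)=\rho (VY')Y''^{-1}.
$$
The map $\Psi$ preserves $\cH_+$ and lowers the weight by a fixed positive amount. This has two consequences.

First, if $V\in \cH$ and $VY$ is a polynomial of degree less than $d$, then $V=0$.

Second, there is $V=V_0+V_1w+\ldots \in \cH_+$ with $\|V-Y''^{-1}\|<-e$ such that
$$
W:=VY=w^d+W_{d-1}w^{d-1}+\ldots +W_0.
$$

For $Q=\tilde{\Lambda},\tilde{P}$ lemma \ref{darboux} gives $WQ-QW=(VQ^w-QV)Y$. The left hand side has degree less than $d$, so it vanishes. Thus all $W_i$ commute with $Q$. We have $W_0=V_0$ and $W_1=V_1-V_0\partial$, where $\|V_0-h_{d-1}^{-1}\|<-e$ and $\|V_1\|\le -e$. In particular $V_0$ is invertible in $\cG_+$ and $\|V_0^{-1}V_1\|\le 0$. So we can take
$$
X_1=W_0,\qquad X_2=-W_0^{-1}W_1=\partial -V_0^{-1}V_1.
$$

{\bf c)} From now on we use the commutative product of $\cG$. The weight of a matrix is the greatest weight of its entries. Put $\Xi =\diag (\xi ,\eta )$. For a pair $F=(F_1,F_2)$ and a diagonal matrix $\Delta_F$ consider the normalized Jacobi matrices, with rows indexed by $F_1,F_2$:
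$$
J_F=\Delta_F\frac{\partial (F_1,F_2)}{\partial (\xi ,\eta )}\Xi ,\qquad J'_F=\Delta_F\frac{\partial (F_1,F_2)}{\partial (x,\tau )}\Xi^{-1}.
$$
We use the pair $X=(X_1,X_2)$ with $\Delta_X=\diag (\xi^e,\eta^{-1})$, and the pair $Q=(\tilde{\Lambda},\tilde{P})$ with $\Delta_Q=\diag (\xi ,\eta^{-1})$. We have to prove that $J'_Q=0$.

By (\ref{X}), $J_X$ equals $\diag (-ea,1)$ up to terms of negative weight. Hence
\begin{equation}
\label{JX}
\|J_X\|\le 0,\qquad \|J_X^{-1}\|\le 0.
\end{equation}

To estimate $J_Q$ we apply lemma \ref{estim} with $r=e/2$. A monomial $\xi^i\eta^{-q}$ of $\tilde{P}_-$ has $i\le (q+1)e/2$. It contributes to the second row terms of weight
$$
i-(q+1)s\le -(q+1)e/4\le -1/2.
$$
A monomial $\xi^i\eta^{-q}$ of $\tilde{\Lambda}_-$ has $i<qe/2$. It contributes to the first row terms of weight
$$
1+i-qs\le \lceil qe/2\rceil -3qe/4.
$$
This weight is negative unless $q=e=1$ and $i=0$. In that case it equals $1/4$, and the monomial is killed by $\partial_\xi$. So the diagonal of $J_Q$ is $(-1,1)$ up to terms of negative weight, the upper right entry has weight at most $1/4$, and the lower left entry has weight at most $-1/2$. Therefore $\det J_Q=-1$ up to terms of negative weight, and
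\begin{equation}
\label{JQ}
\|J_Q\|\le 1/4,\qquad \|J_Q^{-1}\|\le 1/4.
\end{equation}

{\bf d)} Put $H_F=J_F^{-1}J'_F$ for $F=X,Q$. Then
$$
\Xi H_F\Xi =\Big(\frac{\partial (F_1,F_2)}{\partial (\xi ,\eta )}\Big)^{-1}\frac{\partial (F_1,F_2)}{\partial (x,\tau )}.
$$
By c), the determinant of the matrix inverted here is $-ea\xi^{-e-1}$ for $F=X$, and $-\xi^{-2}$ for $F=Q$, up to terms of lower weight. We invert it by a geometric series. Since $X_1,X_2\in \cG_+$, the matrix $\Xi H_X\Xi$ contains only non-negative powers of $\eta$. The derivatives of $\tilde{\Lambda},\tilde{P}$ in $\xi ,\eta$ contain only non-positive powers of $\eta$, and their derivatives in $x,\tau$ only negative ones. So $\Xi H_Q\Xi$ contains only negative powers of $\eta$. Hence there is no cancellation between the transposed matrix $H_Q^{\top}$ and $H_X$:
\begin{equation}
\label{mu}
\|H_Q^{\top}-H_X\|=\mu :=\max \{\|H_Q\|,\|H_X\|\}.
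\end{equation}

By (\ref{JX}) and (\ref{JQ}), $\|J'_X\|\le \mu$ and $\|J'_Q\|\le \mu +1/4$. Now expand by (\ref{comp}) the matrix of the four vanishing commutators of $X_1,X_2$ with $\tilde{\Lambda},\tilde{P}$, and multiply it by $\Delta_X$ on the left and by $\Delta_Q$ on the right. The terms with $p+q=0$ cancel. The terms with $p+q=1$ give $J_X(J'_Q)^{\top}-J'_XJ_Q^{\top}$. Each further term arises from one of the products in this expression by additional differentiations of its factors. At least one of them is in $\xi$ or $\eta$, and lowers the weight by at least $\min \{1,s\}\ge 3/4$. Therefore
$$
\|J_X(J'_Q)^{\top}-J'_XJ_Q^{\top}\|\le \max \{\|J_X\|+\|J'_Q\|,\ \|J'_X\|+\|J_Q\|\}-3/4\le \mu -1/2.
$$
Multiplying by $J_X^{-1}$ on the left and by $(J_Q^{\top})^{-1}$ on the right, we obtain $\|H_Q^{\top}-H_X\|\le \mu -1/4$. By (\ref{mu}), $\mu =-\infty$. So $J'_Q=0$.\\
$\Box$

{\bf Proof of 1) $\Rightarrow$ 3) in theorem \ref{crit}.}

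{\it Case $e=0$.} Letting $r\rightarrow 0$ in lemma \ref{estim}, we see that $\tilde{\Lambda}$ and $\tilde{P}$ lie in the ring $\cB^0((\partial^{-1}))$. This ring is stable under $(\,.\,)_+$, and its elements are the series $\sum b_q\tilde{P}^q$ with $b_q\in \cB^0$. Apply $\kappa$ to the expansions of $\tilde{\Lambda}$ and $(\tilde{P}^j)_+$, and then put $t=0$. This gives 3).

{\it Case $e>0$.} We show that $N_0$ is trivial, contrary to the assumption. Let $\delta$ be either of the derivations $\ad \ell$, $\partial /\partial \tau$. By proposition \ref{rigid} and the uniqueness of the expansions (\ref{exp1}), $\delta h_q=\delta l_q=0$ for all $q$.

Let $g\in B$ be the coefficient of $\partial_2$ in $P$. It commutes with $\ell$, because $[L,P]=0$. The centralizer of $\ell$ is commutative, so $g$ commutes with $h_1$ and $l_1$. From the Lax equation, the relation $[\Lambda ,P]=0$ and (\ref{exp2}) we get
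$$
(P_+)_\tau =[P,P_-]_+=h_1-gh_1g^{-1}=0,\qquad [\ell^{-1},P_+]=[P,\Lambda_-]_+=gl_1g^{-1}-l_1=0.
$$
So $\delta P_+=0$, and (\ref{exp2}) gives $\delta P=-\sum h_q\delta (P^{-q})$. If $\delta P\ne 0$, the right hand side has smaller order in $\partial_2$ than the left one. Hence $\delta P=0$, and then $\delta \Lambda =0$ by (\ref{exp2}).

On $P$ and $\Lambda$ the derivation $\partial /\partial \tau$ acts as $\ad P_+$. Putting $t=0$, we find that $\ell$ and $D=(P_0)_+$ commute with each other and with $L_0,M_0$. Expand $L_0$, or $M_0$, as $\sum b_qD^q$ with $b_q\in B$. The $b_q$ commute with $\ell$, so $b_q=\sum a_{iq}\ell^i$ with $\partial_1(a_{iq})=0$. For such elements $[D,a_{iq}]=g\partial_2(a_{iq})$, so commutation with $D$ gives $\partial_2(a_{iq})=0$. Thus $L_0,M_0$ are series in $\ell ,D$ with constant coefficients. In particular $(M_0)_+=b_1D+b_0$ with monic $b_1$, so $D$ can be replaced here by $(M_0)_+$. This means that $N_0$ is trivial.\\
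$\Box$

\subsection{Non-integral slopes}

{\bf Proof of theorem \ref{crit}, (iii).} Write $c=c_0+\beta$ with $c_0\in \dz$, $0<\beta <1$. Choose integers $a\ge 2$, $b\ge 3$ with
$$
(a-1)/b<\beta <a/b.
$$
We work with operators independent of $x_1$, so that $\partial_1$ is central.

For an invertible coefficient $\theta$ with $\partial_2(\theta )=1$ put $S_\theta =1-\theta^{-1}\partial_2^{-1}$. Then $S_\theta \partial_2=\partial_2-\theta^{-1}=\theta \partial_2\theta^{-1}$. Let $\theta_0=\partial_1^\gamma +x_2$, where the integer $\gamma >0$ will be chosen below. Let $F$ be a differential operator in $\partial_2$ whose coefficients do not depend on $x_2$, or a power series in $t$ of such operators. Put $G=(\partial_2-\theta^{-1})F$. Then $S_\theta FS_{\theta_0}^{-1}=G\theta_0\partial_2^{-1}\theta_0^{-1}$, so
\begin{equation}
\label{rat}
(S_\theta FS_{\theta_0}^{-1})_-=G(\theta_0)\,\partial_2^{-1}\theta_0^{-1},
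\end{equation}
where $G(\theta_0)$ is the result of applying $G$ to $\theta_0$ as a function of $x_2$.

Put $P_0=\partial_1^{c_0}S_{\theta_0}\partial_2S_{\theta_0}^{-1}$. By (\ref{rat}), $P_0^q\in E_+$ for $q\ge 2$. Let $\Lambda_0\in k[\partial_1^{-1}][[P_0^{-1}]]$ be the solution of the equation
$$
\Lambda_0=\partial_1^{-1}-\Lambda_0^aP_0^{-b},
$$
and take $L_0=\Lambda_0^{-1}$, $M_0=\Lambda_0^{c_0}P_0$. This is an initial condition. The operators $N_0^m$, $m\in T(c)$, are the monomials $L_0^iP_0^j$ with $j\ge 0$, $i\le \beta j$. The Lagrange inversion formula gives
\begin{equation}
\label{lagr}
L_0^iP_0^j=\partial_1^iP_0^j+\sum_{\nu \ge 1}(-1)^{\nu +1}\frac{i}{\nu}\binom{a\nu -i-1}{\nu -1}\partial_1^{\,i-(a-1)\nu}P_0^{\,j-b\nu}.
\end{equation}
The binomial coefficient vanishes for $(a-1)\nu <i<a\nu$. So a non-zero term with a positive power of $\partial_1$ has $\nu \le i/a$, and its exponent of $P_0$ is at least $j(1-b\beta /a)$. If this exponent is at most $1$, then $j$ and $i$ are bounded from above. Hence, if we write
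$$
\sum_{m\in T(c)}t_mN_0^m=\sum_{q\in \dz}\sigma_qP_0^q,
$$
where the $\sigma_q$ are linear forms in the times over $k[\partial_1^{\pm 1}]$, then $\ord \sigma_q\le C$ for all $q\le 1$. The constant $C$ does not depend on $\gamma$. Take $\gamma >C+c_0$ and put $\theta =\theta_0+\partial_1^{c_0}\sigma_1$. This is a monic element of $\cB$, so
$$
Z=S_\theta S_{\theta_0}^{-1}\exp \Big(-\sum_{q<0}\sigma_qP_0^q\Big)
$$
belongs to $\Nu_R$. We have $ZU=S_\theta FS_{\theta_0}^{-1}$ with $F=\exp (\sum_{q\ge 0}\sigma_q\partial_1^{qc_0}\partial_2^q)$, and $F(\theta_0)=\exp (\sigma_0)\theta$. By (\ref{rat}), $(ZU)_-=0$, so $Z$ is the solution. The initial condition is non-trivial, because $ZP_0Z^{-1}=\partial_1^{c_0}(\partial_2-\theta^{-2}\partial_2^{-1}+\ldots )$ depends on the times.

Finally, take $i=(a-1)\nu$ and $j=b\nu -1$, with $\nu$ so large that $i\le \beta j$. Then $L_0^iP_0^j\in \cL_c$. In (\ref{lagr}) the terms before the $\nu$th contain $P_0^q$ with $q\ge b-1\ge 2$, so they lie in $E_+$. Thus
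$$
(L_0^iP_0^j)_-=\pm (a-1)L_0^{-c_0}M_0^{-1}+(\mbox{terms of lower order in } \partial_2).
$$
Since $-c_0>-c$, this operator does not belong to $\cL_c$. So $\cL_c$ is not stable.\\
$\Box$

{\bf Remark.} For an arbitrary function $\alpha$, theorem \ref{crit} gives a sufficient condition whenever $\alpha (j)\le cj$ for all $j$ with some real $c$. It gives a necessary condition whenever $\alpha (j)\ge cj$ for all $j$ with some integer $c$.

\section{Conditions on the orders of coefficients}

\begin{corol}
\label{czero}
Let $T=T(0)$, let $N_0$ be non-trivial and $(M_0)_+=\partial_2$. Then $Z\in \Nu_R$ if and only if $L_0^{-1}$ and $M_0$ contain no positive powers of $\partial_1$.
\end{corol}

{\bf Proof.} Condition 3) with $j=1$ and lemma \ref{inv} with $s=0$ give $M_0\in B^0((\partial_2^{-1}))$. For such $M_0$ this ring consists of the series $\sum b_qM_0^q$ with $b_q\in B^0$, and it is stable under $(\,.\,)_+$. So 3) reduces to $L_0^{-1}\in B^0((\partial_2^{-1}))$.\\
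$\Box$

\begin{prop}
\label{suff}
Let $s\ge 0$ be real and let $L_0,M_0$ be $s$-regular. If $i+sj\le \min \{1,s\}$ for all $(i,j)\in T$, then $Z\in \Nu_R$.
\end{prop}

{\bf Proof.} Put $\varepsilon =\min \{1,s\}$. Since $A$ is commutative, $\|[X,Y]\|_s\le \|X\|_s+\|Y\|_s-\varepsilon$. Suppose that up to degree $d$ in $t$ the coefficients of $L$ and $M$ have weights at most $1$ and $s$. Then up to this degree $L^{-1}$ has weight at most $-1$, and each $N^m$, $m\in T$, has weight at most $\varepsilon$. The Lax equations give the same bounds for $L,M$ in degree $d+1$. So these bounds hold in all degrees.

Write $Z=1+\sum z_q\partial_2^{-q}$. The system $(SW)_T$ expresses $\partial z_q/\partial t_m$ through $z_1,\ldots ,z_{q-1}$ and the first $q$ coefficients of $(N^m)_-$, whose orders are bounded uniformly in $m$. By induction on $q$, each $z_q$ has finite order.\\
$\Box$

Under the hypotheses of theorem 5 of \cite{Zh} the operators $S(0),L_{00},M_{00}$ are $s$-regular, where $-s$ is the slope of $\alpha$. So proposition \ref{suff} contains the sufficient condition given there, and allows more times. For positive integral $s$ it has a converse.

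\begin{corol}
\label{micro}
Let $N_0$ be non-trivial.

(i) Let $s\ge 1$ be an integer, let $T=\{(i,j)\mid j\ge 0,\ i+sj\le 1\}$, and let $(M_0)_+$ be $s$-regular (for example, equal to $\partial_2$). Then $Z\in \Nu_R$ if and only if $L_0,M_0$ are $s$-regular.

(ii) The solution of $(SW)_{T(c)}$ lies in $\Nu_R$ for some real $c$ if and only if the orders of the coefficients of $\partial_2^{-q}$ in $L_0$ and $M_0$ are bounded from above by a linear function of $q$.
\end{corol}

{\bf Proof.} The growth condition in (ii) means that $L_0,M_0$ are $s$-regular for large $s$. So both ``if'' parts follow from proposition \ref{suff}.

(i) Let $Z\in \Nu_R$. Since $T\supset T(-s)$, condition 3) holds with $c=-s$. Write $L_0=\sum_{q\ge 0}b_qP_0^{-q}$. The operators $-(L_0P_0^j)_-$, $j\ge 0$, are Taylor coefficients of $Z$, so their coefficients of $P_0^{-1}$ have bounded order. By 3), this coefficient of $(L_0P_0^j)_-$ belongs to $b_{j+1}+\sum_{q\le j}b_qB^0$. By induction the orders of the $b_q$ are bounded.

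As $L_0$ commutes with $P_0$, the series $\sum b_qz^q$ and the analogous series for $L_0^{-1}$ are mutually inverse in $B[[z]]$. Both have coefficients of bounded order. On such series the greatest order of a coefficient is additive under multiplication, since $A[[z]]$ is a domain. The free terms have orders $1$ and $-1$. It follows that $\ord b_q\le 1$ for all $q$.

Hence $M_0=L_0^sP_0=\ell^sP_0+\sum_{q\ge 0}b'_qP_0^{-q}$ with $\ord b'_q\le s$. So $(P_0)_+=\ell^{-s}((M_0)_+-b'_0)$ is $s$-regular of weight $0$. By 3) and lemma \ref{inv}, so is $P_0$. The expansions above now show that $L_0,M_0$ are $s$-regular.

(ii) Decreasing $c$, we can assume $c\in \dz$, so that 3) holds. For large $s$ the operator $(P_0)_+$ is $s$-regular of weight $c+s\ge 1$. By 3) and lemma \ref{inv}, $P_0$ is $s$-regular, and then by 3) so is $L_0^{-1}$. Hence $L_0$ and $M_0=L_0^{-c}P_0$ are $s$-regular.\\
$\Box$

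For $s=1$ the condition in (i) says that $L_0,M_0$ have total order one. So the system with the times $i+j\le 1$ singles out the operators of microdifferential type. Such operators are the setting of Sato's approach to integrable systems in higher dimensions, see \cite{Oh}.

\bigskip

{\bf Example.} Let $A=k[[x_1,x_2]]$. The pair
$$
L_0=(\partial_1^{-1}+x_1\partial_2^{-1})^{-1},\qquad M_0=\partial_2
$$
is non-trivial, and by corollary \ref{czero} its solution for $T(0)$ lies in $\Nu_R$. The coefficient of $\partial_2^{-q}$ in $L_0$ has order $q+1$, so this is not covered by the sufficient condition of \cite{Zh}. For the pair
$$
L_0=\partial_1,\qquad M_0=\partial_2+x_2\partial_1\partial_2^{-1}
$$
the solution for $T(0)$ lies in $\widehat{\Nu}_R$, but not in $\Nu_R$. By corollary \ref{micro}, its solution for the times with $i+j\le 1$ lies in $\Nu_R$.

\end{document}
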